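\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,d}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of Sendov's conjecture for $n\ge6$]
{A short proof that Sendov's conjecture holds for every degree $n\ge6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sendov's conjecture says that if the zeros of a complex polynomial of
degree \(n\ge2\) lie in the closed unit disk, then each of them is within
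distance one of a critical point. Zhang proved this for
\(n\ge10^{200000}\), and proofs for all degrees have been known since the
work of Mazur. We give a short proof for all \(n\ge6\). It estimates the
polynomial at a single point, from below by Schwarz's lemma and from above
by the arithmetic--geometric mean inequality. It needs no machine
computation and no case distinction on the position of the zero.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Throughout, \(\D=\{z\in\C:|z|<1\}\), zeros and critical points are listed
with multiplicity, and AM--GM stands for the arithmetic--geometric mean
inequality.

The following problem was posed by Sendov in 1958 and became widely known
through Hayman's collection \cite[Problem~4.5]{Hay67}.

\begin{conj}[Sendov]
\label{conj:sendov}
If a complex polynomial \(f\) of degree \(n\ge2\) has all its zeros in
\(\overline{\D}\), then for each zero \(\lambda_0\) of \(f\) there is a
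zero \(\xi\) of \(f'\) with \(|\xi-\lambda_0|\le1\).
\end{conj}

The earlier results that bear most directly on this paper are as follows.

\begin{itemize}[leftmargin=2em,itemsep=0.5em,topsep=0.5em]
\item In 1969, Meir and Sharma \cite{MS69} settled the degrees \(n\le5\).
Thirty years later, Brown and Xiang \cite{BX99} reached \(n\le8\).

\item In 2014, D\'egot \cite{Deg14} treated all degrees above a threshold
depending on \(|\lambda_0|\in(0,1)\). Chalebgwa \cite{Cha20} later gave a
formula for such a threshold.

\item In 2022, Tao \cite{Tao22} obtained an unspecified threshold
independent of \(\lambda_0\). In 2026, Zhang \cite[Theorem~1.2]{Zha26a}
showed that \(10^{200000}\) is admissible, by separate arguments in four
ranges of \(|\lambda_0|\).

\item In August 2026, Mazur \cite{Maz26} gave a computer-assisted proof in
all degrees. Tao \cite{Tao26} reorganized it around two incompatible
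estimates, the polar and origin inequalities, and An \cite{An26} reduced
the amount of computation.

\item In the following months, Zhang \cite{Zha26b} proved the quadratic
Tang--Zhang inequality, while Zhang \cite{Zha26c} and Bouthat and Fallat
\cite{BF26} proved Borcea's quadratic variance conjecture. Both statements
imply Conjecture~\ref{conj:sendov}. The proof in \cite{BF26} is analytic
for \(n\ge2048\), where it distinguishes three parameter ranges, and is
computer-assisted for \(4\le n\le2047\).

\item In November 2026, Borrego-Morell \cite{BM26} proved by hand that the
polar and origin inequalities are incompatible in every degree. His
introduction also reports matrix-based treatments by Zhang and by Tomov.
\end{itemize}

Our purpose is to give a much shorter proof of the following statement.

\begin{thm}
\label{thm:main}
Conjecture~\ref{conj:sendov} is true whenever \(n\ge6\). In particular, it
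is true whenever \(n\ge10^{200000}\).
\end{thm}

\begin{rem}
The degrees left out are exactly those covered by Meir and Sharma, so
Theorem~\ref{thm:main} and \cite{MS69} together give the whole conjecture.
\end{rem}

\vspace{0.1in}
\noindent\textbf{Sketch of the proof and new ideas.}
Take a monic counterexample and move the distinguished zero to the origin.
Rotate so that the reciprocals of the critical points have mean
\(r\in[0,1)\), and write \(f(z)=zg(z)\). We show that
\[
 1+\frac23(1-r^2)\ \le\ n\left|\frac{g(r)}{g(0)}\right|
 \ \le\ e^{(1-r^2)/2},
\]
which is impossible because \(\sqrt e<5/3\). The left inequality comes
from integrating \(f'\) over \([0,r]\). The right one is AM--GM applied to
the factors of \(g\).

Several ingredients are borrowed. The reciprocal coordinates, the
integration of \(f'\) from the distinguished zero, and the quadratic \(B\)
of Lemma~\ref{lem:schwarz} come from \cite{Maz26,Tao26}. The idea of
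replacing each reciprocal by their mean is used in
\cite{Zha26b,Zha26c,BF26}. The closest works are \cite{BF26,Zha26c}, which
bound \(f\) at the centroid of its zeros by AM--GM and compare that
centroid with the conjugate of the reciprocal mean.

What we believe to be new is the choice of \(r\) itself as the point of
evaluation, together with the estimate of Lemma~\ref{lem:schwarz}, which
holds on the whole segment \([0,r]\). With this choice, both bounds depend
on \(r\) alone. In comparison with \cite{Maz26,Tao26,BM26}, the polar
inequality, the second origin identity and the product defect estimate are
no longer needed, and the parameter \(|\lambda_0|\) never appears. In
comparison with \cite{BF26,Zha26c}, whose conclusion is stronger, we need
neither Schoenberg's inequality nor a division into parameter ranges.

\vspace{0.1in}
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:preliminaries} normalizes a counterexample.
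Sections~\ref{sec:lower} and~\ref{sec:upper} prove the lower and the upper
bound, and Section~\ref{sec:assembly} compares them.

\section{Preliminaries}
\label{sec:preliminaries}

We rely on two classical theorems. By the Gauss--Lucas theorem, the
critical points of a nonconstant polynomial lie in the convex hull of its
zeros. By Schwarz's lemma, a holomorphic map \(u:\D\to\overline{\D}\) with
\(u(0)=0\) satisfies \(|u(z)|\le|z|\).

Suppose that Conjecture~\ref{conj:sendov} fails for a polynomial \(f\) of
degree \(n\ge6\) at its zero \(\lambda_0\), and put \(m=n-1\ge5\).
Translate the variable so that \(\lambda_0=0\), and make \(f\) monic:
\[
 f(z)=zg(z),\qquad g(z)=\prod_{j=1}^m(z-\lambda_j),\qquad
 f'(z)=n\prod_{j=1}^m(z-\xi_j).
\]
The zeros \(0,\lambda_1,\dots,\lambda_m\) lie in some closed disk of
radius one. By the Gauss--Lucas theorem so do the \(\xi_j\), and therefore
\begin{equation}
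 1<|\xi_j|\le2\qquad(1\le j\le m).
 \label{eq:annulus}
\end{equation}
Let \(\E\) denote the average as \(\xi\) runs over \(\xi_1,\dots,\xi_m\).
After a rotation about the origin, we may assume that \(\E(1/\xi)\) is
real and nonnegative. Set
\[
 r=\E\frac1\xi\in[0,1),\qquad
 \eps=1-r^2\in(0,1],\qquad
 G=\prod_{j=1}^m|\xi_j|^{1/m}\in[1,2],
\]
and
\[
 F(z)=\frac{f'(z)}{f'(0)}=\prod_{j=1}^m\Bigl(1-\frac z{\xi_j}\Bigr).
\]
Since \(g(z)=\int_0^1f'(tz)\dd t\) and \(|g(0)|=|f'(0)|=nG^m\), we have
\begin{equation}
 |g(r)|=nG^m\left|\int_0^1F(rt)\dd t\right|.
 \label{eq:integral}
\end{equation}
This notation is kept for the rest of the paper.

\section{A lower bound from the critical points}
\label{sec:lower}

If all the \(1/\xi_j\) were equal to their mean, \(F(x)\) would be
\((1-rx)^m\). In \cite[Lemma~3.3]{BF26} and \cite[Lemma~4.2]{Zha26c}, the
difference is estimated by interpolating between the two products. We
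instead apply Schwarz's lemma to \(F'/(mF-zF')\). This is a classical
device in the study of Bernstein-type inequalities; compare \cite{GRS79}.

\begin{lem}
\label{lem:schwarz}
Put \(A(x)=1-rx\) and \(B(x)=1-2rx+x^2\). Then
\[
 |F(x)-A(x)^m|\le B(x)^{m/2}-A(x)^m\qquad(0\le x\le r).
\]
\end{lem}

\begin{proof}
For \(z\in\D\), let
\[
 \phi(z)=-\frac{F'(z)}{mF(z)}=\E\frac1{\xi-z},
 \qquad\text{so that}\qquad
 1+z\phi(z)=\E\frac1{1-z/\xi}.
\]
As \(|z/\xi|<1\), the last expression has real part greater than \(1/2\).
Equivalently, \(|z\phi|<|1+z\phi|\). Hence \(\omega=\phi/(1+z\phi)\) is
holomorphic in \(\D\), and Schwarz's lemma applied to \(z\omega\) gives
\(|\omega|\le1\). Since \(\omega(0)=r\), a second application, to
\((\omega-r)/(1-r\omega)\), gives
\[
 |\omega(x)-r|\le x\,|1-r\omega(x)|\qquad(0\le x\le r).
\]
Multiplying by \(|1+x\phi(x)|\) and suppressing the argument \(x\), we get
\[
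 |A\phi-r|\le x\,|1-(r-x)\phi|.
\]
Both \(A\) and \(B\) are positive on \([0,r]\). In terms of
\(\psi=\phi-r/A\), the last inequality reads
\[
 A|\psi|\le x\left|\frac{\eps}{A}-(r-x)\psi\right|
 \le\frac{\eps x}{A}+x(r-x)|\psi|.
\]
Because \(A-x(r-x)=B\), it follows that
\[
 |\psi|\le\frac{\eps x}{AB}=\frac{x-r}{B}+\frac rA
 =\frac{d}{dx}\log\frac{\sqrt B}{A}.
\]
Finally, \(F/A^m\) has logarithmic derivative \(-m\psi\), and
\(F(0)=A(0)=B(0)=1\). Using \(|e^w-1|\le e^{|w|}-1\), we conclude that
\[
 \left|\frac F{A^m}-1\right|
 =\left|\exp\Bigl(-m\int_0^x\psi(y)\dd y\Bigr)-1\right|
 \le\frac{B^{m/2}}{A^m}-1.\qedhere
\]
\end{proof}

Integration over \([0,r]\) now gives the first of our two bounds.

\begin{prop}
\label{prop:lower}
We have \(|g(r)|\ge\bigl(1+\tfrac23\eps\bigr)G^m\).
\end{prop}

\begin{proof}
As \(|g(0)|=nG^m\), we may assume that \(r>0\). Write
\(b(s)=\eps+r^2s^2\), so that \(B(rt)=b(1-t)\). Lemma~\ref{lem:schwarz}
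gives \(\Re F\ge2A^m-B^{m/2}\) on \([0,r]\). Moreover,
\(n\int_0^1A(rt)^m\dd t=(1-\eps^n)/(1-\eps)\). Thus \eqref{eq:integral}
yields
\begin{equation}
 \frac{|g(r)|}{G^m}\ge2\sum_{k=0}^m\eps^k-n\int_0^1b^{m/2}\dd s.
 \label{eq:lower-start}
\end{equation}

Let \(h=b^{m/2-1}\). Integrating the identities
\((sb^{m/2})'=nb^{m/2}-m\eps h\) and \((b^{m/2})'=mr^2sh\), and using
\(m/2\le m-2\), we find
\begin{equation}
 n\int_0^1b^{m/2}\dd s=1+m\eps\int_0^1h\dd s,\qquad
 m\int_0^1sh\dd s=\frac{1-\eps^{m/2}}{1-\eps}\le\sum_{k=0}^{m-3}\eps^k.
 \label{eq:two-integrals}
\end{equation}
Since \(h\) is a convex function of \(s^2\), the quotient
\(Q(s)=(h(s)-h(0))/s^2\) is nondecreasing. As
\(\int_0^1(4s-3)s^2\dd s=0\), this implies
\begin{equation}
 0\le\int_0^1(4s-3)s^2\bigl(Q(s)-Q(\tfrac34)\bigr)\dd s
 =4\int_0^1sh\dd s-3\int_0^1h\dd s+\eps^{m/2-1}.
 \label{eq:chebyshev}
\end{equation}
By \eqref{eq:two-integrals} and \eqref{eq:chebyshev},
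\[
 n\int_0^1b^{m/2}\dd s
 \le1+\frac43\sum_{k=1}^{m-2}\eps^k+\frac m3\eps^{m/2}.
\]
Insert this in \eqref{eq:lower-start} and drop the term \(2\eps^m\) to
obtain
\[
 \frac{|g(r)|}{G^m}\ge1+\frac23\eps+\frac R3,\qquad
 R=2\sum_{k=2}^{m-2}\eps^k+6\eps^{m-1}-m\eps^{m/2}.
\]
By AM--GM, \(\sum_{k=2}^{m-2}\eps^k\ge(m-3)\eps^{m/2}\), so \(R\ge0\) for
\(m\ge6\). For \(m=5\),
\[
 R/\eps^2=2+2\eps+6\eps^2-5\sqrt\eps
 =6\bigl(\eps-\tfrac14\bigr)^2+5\bigl(\sqrt\eps-\tfrac12\bigr)^2
 +\tfrac38>0.\qedhere
\]
\end{proof}

\section{An upper bound from the zeros}
\label{sec:upper}

Upper bounds for \(|f|\) obtained from AM--GM and the centroid of the
zeros already occur in \cite{Deg14}. The identity that begins
\eqref{eq:centroid} below is the one used in \cite[Lemma~2.2]{BF26}, where
it is followed by the Cauchy--Schwarz inequality. Here we estimate it in
terms of \(G\), so that the cost of moving from the centroid to \(r\) is
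absorbed by the factor \(G^m\) that also appears in
Proposition~\ref{prop:lower}.

\begin{prop}
\label{prop:upper}
We have \(|g(r)|\le e^{\eps/2}G^m\).
\end{prop}

\begin{proof}
Let \(c=\frac1n\sum_{j=0}^m\lambda_j\). For every \(w\in\C\),
\[
 \sum_{j=0}^m|w-\lambda_j|^2=\sum_{j=0}^m|c-\lambda_j|^2+n|c-w|^2.
\]
Taking for \(w\) the center of a closed disk of radius one containing the
zeros, we see that \(\sum_{j=0}^m|c-\lambda_j|^2\le n\). Now take \(w=r\)
and recall that \(\lambda_0=0\). By AM--GM,
\begin{equation}
 |g(r)|^{2/m}\le\frac1m\sum_{j=1}^m|r-\lambda_j|^2
 \le\frac{n+n|c-r|^2-r^2}{m}
 =1+\frac\eps m+\frac nm|c-r|^2.
 \label{eq:amgm}
\end{equation}

Comparing the coefficient of \(z^{n-1}\) in \(f\) with that of \(z^{n-2}\)
in \(f'\) gives \(c=\E\xi\). Also \(r=\E(1/\overline\xi)\), because \(r\)
is real. By convexity, \(2^y-2^{-y}\le\frac32y\) for \(0\le y\le1\), and
\eqref{eq:annulus} allows us to take \(y=\log_2|\xi|\). With
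\(\ell=\log_2G=\E\log_2|\xi|\in[0,1]\), we obtain
\begin{equation}
 |c-r|=\left|\E\Bigl(\xi-\frac1{\overline\xi}\Bigr)\right|
 \le\E\Bigl(|\xi|-\frac1{|\xi|}\Bigr)\le\frac32\ell.
 \label{eq:centroid}
\end{equation}
Next, \(G\ge2\ell\), since \(2^y-2y\) decreases to zero on \([0,1]\), and
\(G-1/G=2\sinh(\ell\log2)\ge2\ell\log2\). As \(n/m\le6/5\) and
\(\log2>0.69\), it follows that
\[
 \frac nm|c-r|^2\le\frac{27}{10}\ell^2\le4\ell^2\log2
 \le G\Bigl(G-\frac1G\Bigr)=G^2-1.
\]
Hence \eqref{eq:amgm} and \(G\ge1\) give
\(|g(r)|^{2/m}\le G^2+\eps/m\le G^2e^{\eps/m}\).
\end{proof}

\section{Assembly of the bounds}
\label{sec:assembly}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Normalize a counterexample of degree \(n\ge6\) as in
Section~\ref{sec:preliminaries}, so that \(0<\eps\le1\).
Propositions~\ref{prop:lower} and~\ref{prop:upper}, followed by the
convexity of the exponential function, give
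\[
 1+\frac23\eps\le e^{\eps/2}\le1+(\sqrt e-1)\eps.
\]
Thus \(e\ge25/9\), which is false.
\end{proof}

\begin{rem}
The strict inequality in \eqref{eq:annulus} served only to ensure that
\(r<1\). If we assume merely that \(|\xi_j|\ge1\) for all \(j\), the proof
therefore shows that \(r=1\). Then every \(\xi_j\) equals \(1\), and the
zeros of \(f\) are the vertices of a regular \(n\)-gon of circumradius
one. In the original coordinates, this means that for \(n\ge6\) some
critical point satisfies \(|\xi-\lambda_0|<1\), unless \(|\lambda_0|=1\)
and \(f\) is a constant multiple of \(z^n-\lambda_0^n\). This is the
Phelps--Rodriguez refinement of Sendov's conjecture, proved in all degrees
in \cite{Tao26}.
\end{rem}

\end{document}
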